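\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DCPS}{\mathsf{DCPS}}
\newcommand{\SRP}{\mathsf{SRP}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\inc}{\mathbf{inc}\ }
\newcommand{\dec}{\mathbf{dec}\ }
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\midd}{\mathrm{mid}}
\newcommand{\dn}[1]{{#1}^{\downarrow}}
\newcommand{\up}[2]{{#1}^{\uparrow #2}}
\newcommand{\emp}{\boldsymbol{\emptyset}}

\title{The complexity of bounded context switching\\ with higher-order threads}
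\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamic network of concurrent pushdown systems ($\DCPS$), recursive threads share a finite memory and create further threads. Baumann, Majumdar, Thinniyam, and Zetzsche (2020) proved that state reachability is $2$-$\EXPSPACE$-complete if every thread is allowed $K\ge1$ context switches. We extend their theorem to threads with pushdown stacks of any order $m$, which model safe higher-order recursion. For all $m,K\ge1$, the problem is $2m$-$\EXPSPACE$-complete. Thus every order costs two exponentials. For $m\ge2$ the complexity stays the same when $K$ is given in binary, although for $m=1$ it is known to rise by one exponential.

The lower bound uses threads that carry a $(2m-1)$-fold exponential number across one context switch. The upper bound rests on a new pumping theorem for order-$m$ pushdown automata. If a letter occurs more than $(2m-1)$-fold exponentially often in an accepted word, then one can add occurrences of it without losing any letter of the word.
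\end{abstract}

\section{Introduction}

The complexity of context-bounded safety verification is known exactly for threads with first-order recursion. For threads with higher-order recursion there is a wide gap.

Atig, Bouajjani, and Qadeer~\cite{ABQ} introduced \emph{dynamic networks of concurrent pushdown systems} ($\DCPS$). They showed that state reachability is in $2$-$\EXPSPACE$ if each thread may be interrupted and resumed at most $K$ times, for fixed or unary $K$. Baumann, Majumdar, Thinniyam, and Zetzsche~\cite{BMTZ20} proved a matching lower bound for every $K\ge1$. They later showed that the problem is $3$-$\EXPSPACE$-complete for binary $K$~\cite{BMTZ22}.

Programs that pass procedures as arguments need more than a stack of symbols. Their safe fragment corresponds to pushdown automata of order $m$~\cite{DG86,KNU}. Baumann, Ganardi, Majumdar, Thinniyam, and Zetzsche~\cite{BGMTZ} show that context-bounded safety is decidable for very general classes of threads, including these; see~\cite{MTZ} for $K=0$. The known route to complexity bounds goes through downward closures. These are computable at every order~\cite{Zet15,HKO}, but the first size bound beyond order~$1$ is recent: Mandel, Mascle, and Zetzsche~\cite{MMZ} construct triply exponential automata for order~$2$. Combined with~\cite{ABQ}, this gives a $4$-$\EXPSPACE$ algorithm for $m=2$ and unary $K$. For $m\ge3$ we know of no upper bound. The only lower bounds we know of are those for $m=1$ and the $(m-1)$-$\mathsf{EXPTIME}$-hardness of emptiness~\cite{Eng}.

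In this paper we close the gap at every order. State reachability is $2m$-$\EXPSPACE$-complete for each $K\ge1$, and for $m\ge2$ also for binary $K$. The theorem of~\cite{BMTZ20} is the case $m=1$.

For the lower bound we introduce \emph{bag programs}, in which a token carries a number. As in~\cite{BMTZ20}, a token is a suspended thread, and we run Lipton's construction~\cite{Lip} recursively. Our numbers are too large to be transmitted bit by bit, so they are transmitted in unary. Reading them then needs zero tests, which we obtain from threads of the next lower order. Iterating Lipton's construction is also the idea behind the chained counters of Demri, Figueira, and Praveen~\cite{DFP}.

For the upper bound we show that beyond a $(2m-1)$-fold exponential threshold, the number of threads spawned in a context is as good as infinite. An ordinary higher-order pumping lemma, such as~\cite{Par}, does not give this, because pumping one letter may destroy others. At order~$2$ this is overcome in~\cite{MMZ} by pumping stack segments that repeat an idempotent many times, so that every branch of a derivation can skip the inserted part. We start from that idea. At higher orders, one such pump causes many overlapping pumps one level down. We introduce \emph{stretches} to describe such families of pumps, and prove that they are preserved from each level to the next.

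\section{Higher-Order Dynamic Networks of Concurrent Pushdown Systems ($m$-$\DCPS$)}

Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The class $h$-$\EXPSPACE$ consists of the problems solvable in space $\exp_h(\poly(n))$. The order $m$ is fixed, and polynomials may depend on it.

An \emph{order-$1$ stack} over $\Gamma$ is a word with its top on the left. An \emph{order-$(j+1)$ stack} is a nonempty sequence of order-$j$ stacks. An \emph{operation} on order-$m$ stacks is either a word of length at most $2$, which replaces the top symbol, or one of $\push_j$ and $\pop_j$ for $2\le j\le m$. The latter duplicate and remove the topmost order-$(j-1)$ stack. The operation $\pop_j$ is undefined if it would leave an empty sequence.

An \emph{$m$-$\DCPS$} $\mathcal A=(G,\Gamma,\Delta,g_0,\gamma_0)$ has finite sets of global states, stack symbols, and rules, and $|\mathcal A|=|G|+|\Gamma|+|\Delta|$. A rule has the form $g|\gamma\hookrightarrow g'|o$ or $g|\gamma\hookrightarrow g'|o\triangleright\gamma'$, where $o$ is an operation. A \emph{thread} is an order-$m$ stack together with a switch count. A configuration consists of a global state, an active thread, and a multiset of inactive threads. Initially the state is $g_0$, and the only thread has the single symbol $\gamma_0$ and count $0$. There are two kinds of steps.
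\begin{itemize}
\item If the state is $g$ and the active thread has top symbol $\gamma$, a rule applies $o$ to that thread and changes the state to $g'$. The second form also \emph{spawns} an inactive thread with the single symbol $\gamma'$ and count $0$.
\item A \emph{context switch} increases the count of the active thread and exchanges it with an inactive thread.
\end{itemize}
A state is \emph{$K$-bounded reachable} if it is reached by a run in which the active thread always has count at most $K$. For $m=1$ these are the definitions of~\cite{BMTZ20}. The problem $\SRP_m[K]$ is:
\begin{description}
\item[Input] An $m$-$\DCPS$ $\mathcal A$ and a global state $g$.
\item[Question] Is $g$ $K$-bounded reachable in $\mathcal A$?
\end{description}

\begin{theorem}[Main Result]\label{thm:main}
For all $m\ge1$ and $K\ge1$, the problem $\SRP_m[K]$ is $2m$-$\EXPSPACE$-complete. For $m\ge2$ it remains so if $K$ is part of the input and written in binary.
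\end{theorem}

In fact, space $\exp_{2m}(\poly(n))$ suffices whenever $|\mathcal A|\le n$ and $K\le\exp_{m-1}(n)$. We prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. An \emph{order-$m$ pushdown automaton} is a single thread with its own finite control, which outputs letters instead of spawning threads.

\section{Bag Programs}\label{sec:lower}

Let $n$ be given in unary, and put $E_i=\exp_{2i-1}(n)$ and $M_i=E_i-1$. A \emph{program} is a finite graph whose edges carry instructions. It \emph{halts} if some execution leads from its initial to its final location. An instruction that cannot be executed blocks. There are three kinds of storage, all initially zero or empty.
\begin{itemize}
\item A \emph{counter} holds a natural number and can be incremented and decremented.
\item A \emph{register of rank $i\le m+1$} holds a number in $[0,E_i]$. It can be incremented, decremented, and tested for being $0$ or $E_i$.
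\item A \emph{bag of rank $i\le m$} holds a multiset over $[0,M_i]$. The instruction $\mathbf{new}(y)$ adds some number $x$ to the bag $y$, and $\mathbf{old}(y)$ removes some element $x$ from it. Both also add $x$ and $M_i-x$ to two distinguished counters $a_i$ and $\bar a_i$, respectively.
\end{itemize}
A \emph{bag program} is a program without registers.

\subsection{From Bounded Counter Programs to Bag Programs}

Halting of counter programs with zero tests and values bounded by $\exp_{2m+1}(n)$ is $2m$-$\EXPSPACE$-complete (see~\cite[Section~4.1]{BMTZ20}). These are programs that use only registers of rank $m+1$.

\begin{lemma}\label{lem:bags}
Halting of bag programs is $2m$-$\EXPSPACE$-hard.
\end{lemma}

\begin{proof}
For $i=m,\dots,1$ we replace the registers of rank $i+1$ by counters and by registers and bags of rank $i$. Each round takes polynomial time. At the end, we store each register of rank $1$ in $n+1$ bits, and each bit in two counters with sum $1$. Fix $i$ and let $M=M_i$.

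\emph{Indexed counters.} For a bag $y$ of rank $i$, let $y_d$ be the multiplicity of $d$ in $y$. Suppose a register of rank $i$ holds $d\le M$. To increment or decrement $y_d$, we execute $\mathbf{new}(y)$ or $\mathbf{old}(y)$. Then we decrement $a_i$ exactly $d$ times and $\bar a_i$ exactly $M-d$ times, counting with a second register. These two counters are used for nothing else and are zero beforehand. So this succeeds exactly if the bag instruction chose $x=d$, and they are zero again afterwards.

\emph{Exact repetition.} Let $b_d=2^{2^{d+1}}$, so that $b_{d+1}=b_d^2$ and $b_M=E_{i+1}$. Following Lipton~\cite{Lip,Esp}, we define a procedure $\Rep(d,\alpha)$, where $\alpha$ is a sequence of increments and decrements of counters or of indexed counters with index $d$. The call $\Rep(0,\alpha)$ executes $\alpha$ four times, and $\Rep(d+1,\alpha)$ is
\[
\begin{array}{l}
\mathbf{repeat}\quad \dec y_d;\ \inc\bar y_d;\\
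\qquad\mathbf{repeat}\quad\dec z_d;\ \inc\bar z_d;\ \alpha\quad\mathbf{until}\ \Rep(d,\ \dec\bar z_d;\inc z_d)\\
\mathbf{until}\ \Rep(d,\ \dec\bar y_d;\inc y_d).
\end{array}
\]
Here ``$\mathbf{until}\ X$'' chooses between repeating the loop and leaving it after executing $X$.

Suppose $y_c=z_c=b_c$ and $\bar y_c=\bar z_c=0$ for all $c<d$. Then every complete execution of $\Rep(d,\alpha)$ executes $\alpha$ exactly $b_d$ times and restores these values. Such an execution exists if $\alpha$ can be executed $b_d$ times in a row. This follows by induction. In $\Rep(d+1,\alpha)$, each loop can run at most $b_d$ times, and it can be left only after $b_d$ iterations.

We keep $d$ in a register and $\alpha$ in the control location. For every return location there is a bag. A call with first argument $d$ adds $d$ to the bag of its return location, and a return guesses a location and removes $d$ from its bag. Pending calls have distinct first arguments, so only the correct guess succeeds.

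\emph{Simulation.} The new program first calls $\Rep(d,\inc y_d;\inc z_d)$ for $d=0,\dots,M-1$. A register $x$ of rank $i+1$ becomes two counters $x,\bar x$ with sum $E_{i+1}$, initialized by $\Rep(M,\inc\bar x)$. Increments and decrements move one unit between them. The test $x=0$ becomes $\Rep(M,\dec\bar x);\Rep(M,\inc\bar x)$, and the test $x=E_{i+1}$ is symmetric.
\end{proof}

\subsection{From Bag Programs to $m$-$\DCPS$}

An element of a bag is stored by a thread that runs the following automaton, which we call a \emph{carrier}. It is constructed in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:carrier}
For each $i\ge1$, one can construct in time $\poly(n)$ an order-$i$ pushdown automaton with the following properties. Up to its output $\#$, a run outputs $x$ letters $a$ and $M_i-x$ letters $\bar a$ for some $x\in[0,M_i]$, and every such $x$ occurs. Each such run has an accepting continuation. Every accepting continuation outputs $x$ letters $b$ and $M_i-x$ letters $\bar b$.
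\end{lemma}

\paragraph{Representation of the storage.} The global state holds the program location. A counter $c$ with value $x$ is represented by $x$ unstarted threads with symbol $c$. An element $x$ of a bag $y$ is represented by a carrier that has chosen $x$ and stopped at $\#$. This thread has a symbol $(y,q)$ on top, where $q$ is the control state of the carrier. There is also one \emph{driver} thread with symbol $\delta$, which is initially the only thread.

\paragraph{Simulation of one instruction.} Consider an edge from $p$ to $p'$.
\begin{itemize}
\item $\dec c$ becomes the rule $p|c\hookrightarrow p'|\varepsilon$.
\item $\inc c$ becomes $p|\delta\hookrightarrow p''|\delta\triangleright c$ and $p''|\delta\hookrightarrow p'|\varepsilon\triangleright\delta$, with a fresh state $p''$.
\item For $\mathbf{new}(y)$ with $y$ of rank $i$, the driver spawns a new driver and turns into a carrier. It runs up to $\#$, spawning $a_i$ for $a$ and $\bar a_i$ for $\bar a$. Then it pushes $(y,q)$ and sets the state to $p'$.
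\item For $\mathbf{old}(y)$, a thread removes its top symbol $(y,q)$ and runs the carrier from $q$ to acceptance, spawning $a_i$ for $b$ and $\bar a_i$ for $\bar b$. Then it pushes a symbol that has no rules and sets the state to $p'$.
\end{itemize}
While a carrier runs, its control state and $p'$ are kept in the global state.

\paragraph{Context switches.} A halting execution of the program gives a run in which each carrier is active twice and every other thread at most once. So the final location is $1$-bounded reachable. Conversely, take any run, with arbitrary context switches. While a carrier runs, rules apply only to the carrier's own stack symbols, and no other thread has such a symbol on top. Hence the run simulates whole instructions one after another. By Lemma~\ref{lem:bags}, $\SRP_m[K]$ is $2m$-$\EXPSPACE$-hard for every $K\ge1$.

\section{Layered Terms}\label{sec:upper}

The upper bound for $m=1$ is known~\cite{ABQ,BMTZ20}. From now on let $m\ge2$ and $r=m-1$.

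We consider alphabets in which some letters are \emph{switch letters}. A word without them is \emph{switch-free}. The switch letters of a word divide it into \emph{blocks}. We write $v\preceq w$ if $v$ arises from $w$ by deleting letters other than switch letters.

\begin{theorem}[Threshold]\label{thm:threshold}
Let $L$ be the language of an order-$m$ pushdown automaton of size at most $n$, and let $1\le\kappa\le\exp_{m-1}(n)+1$. There is a number $B=\exp_{2m-1}(\poly(n))$ with the following properties.
\begin{enumerate}
\item Let $w\in L$ have at most $\kappa$ switch letters and more than $B$ occurrences of a letter $a$ in some block. Then some $w'\in L$ with $w\preceq w'$ has more occurrences of $a$ in that block.
\item For a nonempty word $v$ of length $\exp_{2m-1}(\poly(n))$, one can decide in space $\exp_{2m}(\poly(n))$ whether $v\preceq w$ for some $w\in L$.
\end{enumerate}
\end{theorem}

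\subsection{From $m$-$\DCPS$ to Vector Addition Systems}

We first derive the upper bound of Theorem~\ref{thm:main}, using the idea of~\cite{ABQ} that spawned threads may be ignored.

A \emph{context} of a thread is a period in which it is active. If it starts in state $g$, spawns $u\in\Gamma^*$, and ends in $g'$, we record it as $u\langle g,g'\rangle$, where $\langle g,g'\rangle$ is a switch letter. Let $L_\gamma$ consist of the concatenated records of the contexts of a thread that starts with $\gamma$ and may be resumed in any state. It is the language of an order-$m$ pushdown automaton of polynomial size. Take $B$ from Theorem~\ref{thm:threshold} with $\kappa=K+1$.

A \emph{plan} is a sequence of at most $K+1$ triples $(g_i,v_i,g_i')$ with $v_i\in[0,B+1]^\Gamma$. It is \emph{realizable} for $\gamma$ if some word of $L_\gamma$ has exactly the switch letters $\langle g_i,g_i'\rangle$ and, for all $i$ and $a$, at least $v_i(a)$ letters $a$ in its $i$-th block. Part~2 of the theorem decides this. By repeated use of part~1, all entries $B+1$ of a realizable plan can be exceeded simultaneously by any amount.

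We build a vector addition system with states. It stores the global state and has a counter for each $\gamma\in\Gamma$ and for each plan. It starts in $g_0$ with one token on $\gamma_0$. A token on $\gamma$ can move to any plan that is realizable for $\gamma$. In state $g$, a token on a plan $(g,v,g')\pi$ can move to $\pi$. This changes the state to $g'$ and adds $v(a)$ tokens to each $a\in\Gamma$, or arbitrarily many if $v(a)=B+1$.

A $K$-bounded run of $\mathcal A$ yields a run of this system: give each thread the plan that describes its contexts, truncated at $B+1$. Conversely, given a run of the system, choose for each plan a word of $L_\gamma$ that supplies all the tokens added by that plan. Execute the threads accordingly and never schedule the surplus ones. Consecutive contexts of the same thread are merged.

The system has size $\exp_{2m-1}(\poly(n))$ and can be built in space $\exp_{2m}(\poly(n))$. Reachability of a state in such a system is decidable in exponential space~\cite{Rac}. This proves the upper bound. It remains to prove Theorem~\ref{thm:threshold}.

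\subsection{From Pushdown Automata to Layered Terms}

For nodes of a finite term $t$, we write $x\le y$ if $x$ is an ancestor of $y$ or equal to it. We write $t_x$ for the subterm at $x$.

Terms of \emph{level $0$} are built from letters and the constants $\varepsilon,\emptyset$ by union, concatenation, and a unary symbol $\iota$ that denotes the identity. Such a term denotes a language $L(t)$. A \emph{resolution} chooses one child at each union node it reaches, avoids $\emptyset$, and so \emph{yields} a word of $L(t)$. The \emph{side yields} of a path in a resolution are the yields of the off-path children of its concatenation nodes.

Fix $k\ge1$. Terms of \emph{level $j+1$} may use all symbols of level $j$, variables $x^{j+1}_1,\dots,x^{j+1}_k$, and a symbol $c^{j+1}$ of arity $k+1$. The term $c^{j+1}(t_0,t_1,\dots,t_k)$ stands for $t_0$ with each $x^{j+1}_l$ replaced by $t_l$. An \emph{environment} for a term of level $j+1$ is a $k$-tuple $\rho$ of terms of level $j$. We write $\emp$ for $(\emptyset,\dots,\emptyset)$. At level $0$, all mentions of environments are to be ignored.

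We carry out the substitutions by means of an acyclic graph. For each node $z$ of $t$, it has an \emph{entry} $\dn z$ and \emph{exits} $\up z1,\dots,\up zk$. The $l$-th exit of the root is the root of $\rho_l$, whose nodes also belong to the graph.
\begin{itemize}
\item If $z$ carries a symbol of level $j$, then $\dn z$ carries the same symbol, and its successors are the entries of the children of $z$.
\item If $z$ carries $c^{j+1}$ and has children $z_0,\dots,z_k$, then $\dn z$ leads to $\dn{z_0}$. If $z$ carries $x_l^{j+1}$, then $\dn z$ leads to $\up zl$.
\item Let $z$ have parent $y$. If $y$ carries $c^{j+1}$ and $z=y_0$, then $\up zl$ leads to $\dn{y_l}$. Otherwise it leads to $\up yl$.
\end{itemize}
The vertices in the last two items carry $\iota$. Let $\val(v)$ be the level-$j$ term obtained by unfolding the graph from the vertex $v$. Let $t(\rho)$ be the value of the entry of the root. The nodes of $t(\rho)$ are thus the \emph{walks}, that is, the paths in the graph from that entry. A walk enters $t_z$ only through $\dn z$, leaves it only through an exit of $z$, and never returns. The \emph{environment of $z$} is $(\val(\up zl))_l$.

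We use the classical translation of automata into such terms~\cite{DG86,Eng,KNU}. We may assume that the automaton accepts by removing its last order-$r$ stack with $\pop_m$ and entering a final state. Identify $[1,k]$ with the pairs of states. Introduce unknowns $X_{\gamma,p,q}$, and let $X_\gamma$ be their $k$-tuple. Define $X_{\gamma,p,q}$ as the union of the terms $a\cdot t_o$, over all rules $p|\gamma\hookrightarrow p'|o$ with output $a$ (possibly $\varepsilon$). For $2\le j\le r$:
\[
\begin{array}{l|l@{\qquad}l|l}
o&t_o&o&t_o\\\hline
\gamma'&X_{\gamma',p',q}&\push_j&c^{r+1-j}(X_{\gamma,p',q},X_\gamma)\\
\gamma'\gamma''&c^r(X_{\gamma',p',q},X_{\gamma''})&\pop_j&x^{r+1-j}_{p',q}\\
\varepsilon&x^r_{p',q}&\push_m&\bigcup_{p''}X_{\gamma,p',p''}\cdot X_{\gamma,p'',q}\\
&&\pop_m&\varepsilon\text{ if }p'=q,\text{ else }\emptyset
\end{array}
\]
The variables of level $r+1-j$ describe what remains after the top element of the topmost order-$j$ stack is removed. With this reading, $X_{\gamma,p,q}$ describes the outputs produced while the topmost order-$r$ stack is removed, going from $p$ to $q$. The equations split off the first step of such a run.

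An \emph{approximant} is a level-$r$ term obtained from the initial unknown by finitely many expansions, after which the remaining unknowns are replaced by $\emptyset$. By induction on runs in one direction and on expansions in the other,
\[
L=\bigcup_{t\text{ approximant}}L\bigl(t(\emp)\cdots(\emp)\bigr).
\]
Each node of an approximant has one of $\poly(n)$ \emph{origins}, namely an unknown or a position in an equation. Replacing a subterm by another one with the same origin gives an approximant.

\paragraph{Domination.} At level $0$, we write $s\sqsubseteq t$ if for every $v\in L(s)$ with at most $\kappa$ switch letters there is $w\in L(t)$ with $v\preceq w$. At level $j+1$, we write $s\sqsubseteq t$ if $s(\rho)\sqsubseteq t(\rho)$ for all $\rho$. By induction on the level, enlarging subterms or environments with respect to $\sqsubseteq$ enlarges the result. We call this \emph{monotonicity}.

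\subsection{Profiles and Stretches}

Given a term and an environment, we define the \emph{type} of each node and the \emph{profile} $\sigma(x,y)$ of each path $x<y$. We also define the \emph{class} of a term, which does not depend on an environment.

At level $0$, the type of $z$ says whether $L(t_z)$ contains a switch-free word. The class of a term is the type of its root. A path is \emph{open} if, at each of its concatenation nodes, the off-path child has a switch-free word. The profile consists of the types of $x$ and $y$ and of whether the path is open.

At level $j+1$, consider vertices $v,v'$. Let $P(v,v')$ be the set of profiles, under all environments, of those paths from the root of $\val(v)$ that follow the graph from $v$ to $v'$.
\begin{itemize}
\item The type of $z$ consists of the classes of $\val(\dn z)$ and of all $\val(\up zl)$, and of the sets $P(\dn z,\up zl)$.
\item The profile $\sigma(x,y)$ consists of the types of $x$ and $y$, the set $P(\dn x,\dn y)$, and the $k\times k$ matrix of the sets $P(\up yl,\up x{l'})$.
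\item The class of a term is the set of types of its root under all environments.
\end{itemize}
The tuples that have the shape of a level-$j$ profile form a monoid $S_j$, once we add a zero and an identity $1=\sigma(x,x)$. A product is zero if the two types in the middle differ. Otherwise, at level $0$, it is open if both factors are. At higher levels it is
\[
(\tau,\tau',A,X)(\tau',\tau'',A',X')=(\tau,\tau'',AA',X'X),
\]
where sets are multiplied elementwise and zero is discarded.

\begin{lemma}\label{lem:comp}
The following hold at every level.
\begin{enumerate}
\item $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$.
\item The symbol at $z$, the classes in the environment of $z$, and the types of its children determine the type of $z$ and the profiles of the edges to its children.
\item The type of $z$ is determined by the class of $t_z$ and the classes in its environment. The class of a term is determined by its root symbol and the classes of its immediate subterms.
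\item Replacing $t_z$ by a term that has the same type at $z$ changes no type and no edge profile outside $t_z$.
\item The numbers of types and of profiles at level $j$ are at most $\exp_j(\poly(k))$.
\end{enumerate}
\end{lemma}

This lemma and the next three results are proved in Appendix~\ref{app:upper}.

A \emph{window of width $W$} is a sequence of nodes $\mu_0<\dots<\mu_W$ such that all $\sigma(\mu_i,\mu_{i+1})$ equal the same idempotent, the \emph{profile} of the window. We use the following theorem of Jecker~\cite{Jec}. In a finite monoid $S$ of regular $\mathcal D$-length $\ell$, every word of length $(W|S|^4)^\ell$ has $W$ consecutive nonempty factors with the same idempotent value. One always has $\ell\le|S|$, and $\ell=(d^2+d+2)/2$ for Boolean $d\times d$ matrices. Hence, at level $j$, any
\[
R_j(W)=(W|S_j|^4)^{|S_j|}+1
\]
nodes on a branch include a window of width $W$.

\begin{definition}
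Let $t,t'$ be terms of the same level with the same environment, and write $\sigma'$ for profiles in $t'$. We call $t'$ a \emph{$W$-stretch} of $t$ if there is a set $\mathcal R$ of pairs $(z,z')$ of nodes with equal types that contains the pair of roots, and in which every pair is of one of two kinds.
\begin{description}
\item[Faithful.] The nodes $z$ and $z'$ carry the same symbol, and their corresponding children form pairs of $\mathcal R$.
\item[Break.] There are a window $\mu_0<\dots<\mu_W=z$ in $t$, with profile $e$, and a node $\mu'>z'$ such that $\sigma'(z',\mu')=e$ and $(\mu_1,\mu')\in\mathcal R$.
\end{description}
\end{definition}

So $t'$ copies $t$, except that at the end of a window it may take a detour and resume at the second node of the window. The windows may overlap in any way.

\begin{theorem}[Stretching]\label{thm:stretch}
There are numbers $W_j$ with $\log W_j\le\poly(k,|S_j|)\log(\kappa+1)$ such that the following holds. If $t'$ is a $W_j$-stretch of a level-$j$ term $t$ under $\rho$, then $t(\rho)\sqsubseteq t'(\rho)$. For $j=0$ this means $t\sqsubseteq t'$.
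\end{theorem}

The proof shows that $t'(\rho)$ is again a stretch of $t(\rho)$. A walk that passes through a wide window has a window of its own, and there it can take the detour as well. The difficulty is that a walk must do so in time for all overlapping breaks at once, both when it descends and when it returns.

\subsection{From Stretches to the Threshold}

Theorem~\ref{thm:stretch} says that no letter is lost. Two more lemmas show that a letter is gained.

A \emph{pumping} of $t$ along a window $\mu_0<\dots<\mu_p$ with profile $e$ replaces $t_{\mu_p}$ by a term in which a path of profile $e$ leads from the root to a copy of $t_{\mu_1}$. At level $j+1$, put $\ell_j=kR_j(W_j)$ and call $\mu_{1+\ell_j},\dots,\mu_{p-\ell_j}$ the \emph{inner nodes} of the window.

\begin{lemma}\label{lem:lift}
Let $t'$ be a pumping of a level-$(j+1)$ term $t$, under $\rho$, along $\mu_0<\dots<\mu_p$. Fix an environment for $t(\rho)$. Suppose that a window of $t(\rho)$ lies on a walk $\omega$ and consists either of entries of inner nodes or, for one $l$, of $l$-th exits of inner nodes. In the second case suppose that $\omega$ visits $\dn{\mu_p}$. Then $s\sqsubseteq t'(\rho)$ for some pumping $s$ of $t(\rho)$ along this window.
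\end{lemma}

Let $w$ and $a$ be as in part~1 of Theorem~\ref{thm:threshold}, and \emph{mark} the occurrences of $a$ in the given block. Choose an approximant $t^r$ such that $w\in L(t^0)$, where $t^{j}=t^{j+1}(\emp)$. Fix a resolution of $t^0$ that yields $w$.

A \emph{ladder} in $t^0$ is a sequence of nodes on a branch of the resolution with two properties. All side yields between its first and last node are switch-free, and between any two consecutive nodes some side yield contains a marked letter. A ladder in $t^{j+1}$ is a sequence of nodes on a branch such that some walk visits all their entries, or an exit of each, and these visits form a ladder in $t^j$. Subsequences of ladders are ladders.

\begin{lemma}\label{lem:ladder}
If $w$ has more than $2^{(\kappa+1)(H+2)}$ marked letters, then $t^0$ has a ladder with $H$ nodes. If $t^j$ has a ladder with $(k+3)^{6H+30}$ nodes, then $t^{j+1}$ has one with $H$ nodes.
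\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, part 1]
Let $p_0=2$ and $p_{j+1}=2\ell_j+kR_j(p_j)+1$. Then
\[
\log p_r\le\poly(k,|S_{r-1}|)\log(\kappa+1),\qquad\text{so}\qquad p_r\le\exp_r(\poly(n)).
\]
At level $r$ the bound $R_r$ is too large, and we use Boolean matrices instead. A set $A\subseteq S_{r-1}\setminus\{0\}$ defines the relation $\{(s,sa)\mid a\in A\}$ on $S_{r-1}\setminus\{0\}$. This map is multiplicative, and it is injective because of $s=1$. Matrices of sets give relations in the same way, which we transpose. So the level-$r$ profiles from one fixed type to itself embed into the Boolean matrices of dimension $(k+1)|S_{r-1}|$. By the pigeonhole principle and Jecker's theorem, there is $H=\exp_r(\poly(n))$ such that any $H$ nodes on a branch of $t^r$ include a window of width $p_r$ whose nodes have the same origin.

By Lemma~\ref{lem:ladder}, for a suitable $B=\exp_{2r+1}(\poly(n))$ the term $t^r$ has a ladder with $H$ nodes. Choose such a window in it. The entries or exits of its inner nodes form a ladder in $t^{r-1}$. In the case of exits, keep those with the most frequent $l$. This ladder includes a window of width $p_{r-1}$. Continuing in this way, we obtain a window at every level.

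In $t^r$, replace the subterm at the last node of the window by the subterm at its first node. The result is an approximant, and by Lemma~\ref{lem:comp} it is a pumping. Applying Lemma~\ref{lem:lift} $r$ times shows that its value at level $0$ dominates a pumping $s$ of $t^0$ along a ladder $\mu_0<\mu_1<\mu_2$. The profile of this window is open. Resolve the inserted path of $s$ with switch-free words, and everything else as before. This repeats the side yields between $\mu_1$ and $\mu_2$, each in its own block, and one of them contains a marked letter. By domination, the required word $w'$ exists.
\end{proof}

Part~2 is proved in Appendix~\ref{app:sketch}. There we shrink the terms $t^r,\dots,t^0$ separately while keeping the few nodes that produce $v$.

\section{Discussion}

The number of threads that one thread can spawn governs both b. Lemma~\ref{lem:carrier} and Theorem~\ref{thm:threshold} determine it.

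\begin{corollary}
For $m\ge2$, the maximal length of a word in a finite language accepted by an order-$m$ pushdown automaton of size $n$ is $\exp_{2m-1}(n^{\Theta(1)})$.
\end{corollary}

For $m=2$ the triply exponential bound was known; see~\cite{MMZ} and the references there. The corollary explains the factor two in Theorem~\ref{thm:main}. It also explains why binary $K$ is harmless for $m\ge2$: raising a triply exponential number to an exponential power leaves it triply exponential.

Our upper bound does not cover collapsible stacks, which model unsafe recursion. There, substitutions cannot be carried out one level at a time as in Section~\ref{sec:upper}. The lower bound applies to that model too. We also do not determine the complexity for $K=0$ and $m\ge2$.

\begin{thebibliography}{99}\small
\bibitem{ABQ} M.~F. Atig, A.~Bouajjani, S.~Qadeer. Context-bounded analysis for concurrent programs with dynamic creation of threads. \emph{LMCS} 7(4), 2011.
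\bibitem{BGMTZ} P.~Baumann, M.~Ganardi, R.~Majumdar, R.~S. Thinniyam, G.~Zetzsche. Context-bounded analysis of concurrent programs. ICALP 2023.
\bibitem{BMTZ20} P.~Baumann, R.~Majumdar, R.~S. Thinniyam, G.~Zetzsche. The complexity of bounded context switching with dynamic thread creation. ICALP 2020. arXiv:2011.05825.
\bibitem{BMTZ22} P.~Baumann, R.~Majumdar, R.~S. Thinniyam, G.~Zetzsche. Context-bounded verification of thread pools. POPL 2022. arXiv:2111.09022.
\bibitem{CW} T.~Cachat, I.~Walukiewicz. The complexity of games on higher order pushdown automata. Preprint, 2007.
\bibitem{Col} T.~Colcombet. A combinatorial theorem for trees. ICALP 2007.
\bibitem{DG86} W.~Damm, A.~Goerdt. An automata-theoretical characterization of the OI-hierarchy. \emph{Information and Control} 71, 1986.
\bibitem{DFP} S.~Demri, D.~Figueira, M.~Praveen. Reasoning about data repetitions with counter systems. LICS 2013.
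\bibitem{Eng} J.~Engelfriet. Iterated stack automata and complexity classes. \emph{Information and Computation} 95, 1991.
\bibitem{Esp} J.~Esparza. Decidability and complexity of Petri net problems: an introduction. In \emph{Lectures on Petri Nets I}, 1998.
\bibitem{HKO} M.~Hague, J.~Kochems, C.-H.~L. Ong. Unboundedness and downward closures of higher-order pushdown automata. POPL 2016.
\bibitem{IM} K.~Inaba, S.~Maneth. The complexity of tree transducer output languages. FSTTCS 2008.
\bibitem{Jec} I.~Jecker. A Ramsey theorem for finite monoids. STACS 2021. arXiv:2101.05895.
\bibitem{KNU} T.~Knapik, D.~Niwi\'nski, P.~Urzyczyn. Higher-order pushdown trees are easy. FoSSaCS 2002.
\bibitem{Lip} R.~Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
\bibitem{MTZ} R.~Majumdar, R.~S. Thinniyam, G.~Zetzsche. General decidability results for asynchronous shared-memory programs: higher-order and beyond. \emph{LMCS} 18(4), 2022.
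\bibitem{MMZ} R.~Mandel, C.~Mascle, G.~Zetzsche. The complexity of downward closures of indexed languages. LICS 2026. arXiv:2601.19466.
\bibitem{Par} P.~Parys. A pumping lemma for pushdown graphs of any level. STACS 2012.
\bibitem{Rac} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{TCS} 6, 1978.
\bibitem{Zet15} G.~Zetzsche. An approach to computing downward closures. ICALP 2015.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

We prove Lemma~\ref{lem:carrier}. The carrier calls $S(D)$, where $D=\exp_{2i-2}(n)-1$ and the procedures are as follows.
\begin{description}
\item[$A_y(h)$:] If $h=0$, output $y$. Otherwise call $A_y(h-1)$ twice.
\item[$S(h)$:] Choose $(y,y')\in\{(a,b),(\bar a,\bar b)\}$ and call $A_y(h)$. If $h=0$, output $\#$, and otherwise call $S(h-1)$. Then call $A_{y'}(h)$.
\end{description}
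The procedure $A_y(h)$ outputs $2^h$ letters. So the choices are the binary digits of a number $x\le2^{D+1}-1=M_i$, and the outputs are as required.

For $i=1$, the parameter $h$ fits into a stack symbol. Let $i=r+1\ge2$. We store $h$ in the topmost order-$r$ stack. A call copies this stack with $\push_{r+1}$, leaving a return address on top of the lower copy, and a return executes $\pop_{r+1}$. It remains to initialize $h$, to decrement it, and to test whether it is zero or positive.

\paragraph{Tests.} A \emph{test} executes $\push_{r+1}$, runs a subroutine without output, and executes $\pop_{r+1}$. It either blocks or leaves the stack unchanged. The nesting depth of tests will depend only on $r$, so their return addresses fit into the control state.

\paragraph{Numbers on an order-$1$ stack.} We use nested counters in the style of Stockmeyer, with a comparison technique of Cachat and Walukiewicz~\cite{CW}. A \emph{$1$-number} is a word of $n$ bits of kind $1$. A \emph{$(j+1)$-number} is a word $d_0c_0d_1c_1\cdots d_{E-1}c_{E-1}$, where $E=\exp_j(n)$, each $d_h$ is a bit of kind $j+1$, and its \emph{address} $c_h$ is the $j$-number of value $h$. Its value is $\sum_h d_h2^h$.

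Let $\mathsf{next}_h=\pop_h$ for $h\ge2$. Let $\mathsf{next}_1$ remove symbols up to and including the first bit of kind $j+1$. Suppose that a $j$-number $c$ is on top, and that a $j$-number $\tilde c$ is on top after $\mathsf{next}_h$. For $j+h\le r+1$ we define a test $\mathsf{Cmp}(j,h)$ for $\tilde c=c$ or for $\tilde c=c+1$.

The test pops the bits of $c$ in turn and computes, using a carry, the bit expected at the same position of $\tilde c$. For $\tilde c=c+1$ it rejects a final carry. Each expected bit is verified by a nested test. If $j=1$, the nested test remembers the position, executes $\mathsf{next}_h$, and looks the bit up. If $j>1$, the address of the bit is now on top. The nested test executes $\push_{h+1}$ and $\mathsf{next}_h$, guesses a bit of $\tilde c$, checks it, and pops it. Then it verifies with $\mathsf{Cmp}(j-1,h+1)$ that the two addresses are equal.

For $j\le r$ we can now test that a word is a $(j+1)$-number. We check its format and, recursively, its addresses. We check that the first address has only zeros and the last only ones, and we use $\mathsf{Cmp}(j,1)$ on consecutive addresses. To decrement an $(r+1)$-number, we pop up to its first $1$ of kind $r+1$ and replace that bit by $0$. Then we push guessed addresses, each with the bit $1$, and test that the result is an $(r+1)$-number.

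\paragraph{Numbers on an order-$r$ stack.} The \emph{value} of an order-$1$ stack is that of the $(r+1)$-number it holds above a bottom symbol $\bot$. For $1\le j<r$, an order-$(j+1)$ stack will consist of stacks $s_1,\dots,s_p$, with $p\ge1$, above a dummy stack with top symbol $\bot$. Its value is
\[
2^{\mathrm{value}(s_1)}+\dots+2^{\mathrm{value}(s_p)}-1 .
\]
This is zero exactly if $p=1$ and $s_1$ has value zero. The dummy lets us test both for zero and for a positive value. To decrement a positive value, we repeat the following as long as the top order-$j$ stack has positive value: decrement it and execute $\push_{j+1}$. This preserves the sum. Then we execute $\pop_{j+1}$, which lowers the sum by one.

For initialization, start from $\bot$ and create the dummies by $\push_r,\dots,\push_2$. Guess and test the largest $(r+1)$-number, whose value is $\exp_{r+1}(n)-1$. Then execute $\push_2,\dots,\push_r$. Each of these turns a value $v-1$ into the value $2^v-1$ at the next order. The result is $\exp_{2r}(n)-1=D$. All guesses are verified at once, so a run that reaches $\#$ can always be completed.\qed

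\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:comp}}

Level $0$ is immediate. Assume the lemma for level $j$. Then the profile of a path in a level-$j$ term depends only on its symbols and directions, on the classes of the subterms along it and next to it, and on the classes in the environment at its start. In particular, we have the following property.
\begin{quote}
$(*)$ If $f\in P(v,v')$ and a walk ends in $v$ with the first type of $f$, then the walk can be extended to $v'$ by a path of profile $f$.
\end{quote}
Hence the profile sets of paths in the graph multiply when the paths are concatenated.

A path enters and leaves a subterm only through the entry and the exits of its root. Cutting paths at these vertices gives items 1 and 2. The classes in the environment of a child of $z$ are determined by those at $z$ and, for the first child of a $c^{j+1}$-node, by the types of its siblings. With this, items 3 and 4 follow from item 2 by induction on the term.

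For item 5, let $c_j$ be the number of classes at level $j$. There are at most $\theta=c_j^{k+1}2^{k|S_j|}$ types and at most $\theta^2\,2^{(k^2+1)|S_j|}$ profiles at level $j+1$. By item 3, a class is a function from $k$-tuples of classes to types, so $c_{j+1}\le\theta^{c_j^k}$. By induction, $|S_j|\le\exp_j(\poly(k))$ and $c_j\le\exp_{j+1}(\poly(k))$.\qed

\medskip
By item 2, the edges from the two nodes of a faithful pair to corresponding children have equal profiles.

\subsection{Proof of Theorem~\ref{thm:stretch}}

\paragraph{Level $0$.} Let $W_0=\kappa+1$. Take a pair $(z,z')\in\mathcal R$ and a resolution of $t$ that contains $z$ and yields at most $\kappa$ switch letters. We show that its yield at $z$ is below a word of $L(t'_{z'})$ with respect to $\preceq$. We use induction on the size of $t'_{z'}$.

Faithful pairs are immediate. At a break, one of the $\kappa+1$ segments of the window has only switch-free side yields, so the profile $e$ is open. Change the resolution so that all side yields between $\mu_1$ and $z$ are switch-free. The yield at $z$ is below the new yield at $\mu_1$. By induction, that yield is below a word of $L(t'_{\mu'})$. Since the path from $z'$ to $\mu'$ is open, this word is below a word of $L(t'_{z'})$.

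\paragraph{Level $j+1$.} We show that under every environment, $t'(\rho)$ is a $W_j$-stretch of $t(\rho)$. The theorem then follows by induction.

We use Colcombet's theorem on forward Ramseyan splits of trees~\cite{Col}. It assigns to the nodes of $t$ \emph{grades} in $[1,D]$, where $D=|S_{j+1}|$. Two nodes on a branch are \emph{neighbours} if they have the same grade and no node between them has a higher grade. The theorem guarantees that whenever $x<y$ and $\tilde x<\tilde y$ are all neighbours on one branch,
\begin{equation}\label{eq:fwd}
\sigma(x,y)\,\sigma(\tilde x,\tilde y)=\sigma(x,y).
\end{equation}
In particular, $\sigma(x,y)$ is the same for all neighbours $y>x$ on that branch. Put
\[
N=(D+1)\,D\,k\,R_j(W_j),\qquad W_{j+1}=(4N+5)^D+1 .
\]
These numbers satisfy the stated bound.

Let $\first(y)$ be the topmost neighbour of $y$. If $y$ has $i\ge1$ neighbours strictly above it, its \emph{offset} is $(i-1)\bmod(2N+1)$. A \emph{period} is a sequence of consecutive neighbours with offsets $0,\dots,2N$. Let $\start(y)$ be the nearest neighbour $\le y$ with offset $0$. If $y$ has offset at least $N$, let $\midd(y)$ be the nearest neighbour $\le y$ with offset $N$.

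For $y$ with an offset, an element $\lambda$ is \emph{neutral at $y$} if $\sigma(\first(y),y)\lambda=\sigma(\first(y),y)$. By~\eqref{eq:fwd} this depends only on $\start(y)$. It implies $\sigma(x,\tilde x)\lambda=\sigma(x,\tilde x)$ for all neighbours $x<\tilde x$ of $y$ on a branch through $y$.

\subsubsection*{Step 1: Aligning the breaks with periods}

\begin{lemma}\label{lem:tidy}
There is a set $\mathcal C\subseteq\mathcal R$ that contains the pair of roots, and in which every pair $(y,y')$ is of one of two kinds. Either it is faithful and its pairs of children are in $\mathcal C$, or it is a \emph{restart}. The latter means that $y$ has offset $2N$ and that $(\start(y),x')\in\mathcal C$ for some $x'>y'$ such that $\sigma'(y',x')$ is neutral at $y$.
\end{lemma}

\begin{proof}
Write $W=W_{j+1}$, and fix a window $\mu_0<\dots<\mu_W$ for each break.

\emph{Checkpoints.} Any $(4N+5)^h$ consecutive segments $[\mu_i,\mu_{i+1})$ whose grades are at most $h$ contain $4N+4$ neighbours in distinct segments. This is clear for $h=1$. For $h>1$, either $4N+4$ of the segments contain grade $h$, or $(4N+5)^{h-1}$ consecutive ones do not, and we use induction.

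Apply this above $\mu_{W-1}$. A whole segment lies between the first and the third of these neighbours, and there is a whole period from the third one on. Call the last node $z$ of that period the \emph{checkpoint} of the break. Then $z<\mu_{W-1}$, and
\begin{equation}\label{eq:check}
\first(z)\le\mu_i<\mu_{i+1}\le\start(z)\quad\text{for some }i .
\end{equation}

\emph{The set $\mathcal C$.} Let $(y,y'),(w,w')\in\mathcal R$ with $y'\le w'$, and let $p\le y$ and $p\le w$. We say that $(w,w')$ is \emph{seen from $p$ via $(y,y')$} if
\[
\sigma(p,y)\,\sigma'(y',w')=\sigma(p,w).
\]
It is then also seen from every ancestor of $p$. Let $\mathcal C$ consist of the pairs $(y,y')$ via which no break is seen from its checkpoint $z$ with $z<y$. It contains the pair of roots.

Fix $(y,y')\in\mathcal C$. We claim the following for all $p<y$, where ``seen'' means seen via $(y,y')$.
\begin{enumerate}
\item[(a)] If $(w,w')$ is seen from $p$ and $x\ge w$, then there is $(x,x')\in\mathcal R$ with $x'\ge w'$ and $\sigma(p,w)\sigma'(w',x')=\sigma(p,x)$.
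\item[(b)] If a break $(w,w')$ is seen from $p$ and $p\le\mu_i<\mu_{i+1}\le x$ for some $i$, then there is $(x,x')\in\mathcal R$ with $x'>w'$ and $\sigma(p,w)\sigma'(w',x')=\sigma(p,x)$.
\end{enumerate}
We use induction on the size of $t'_{w'}$, proving (b) first.

For (b), let $e$ and $(\mu_1,\mu')$ be given by the break, and let $q$ be the higher of $p$ and $\mu_0$. We have $\sigma(q,w)e=\sigma(q,\mu_1)$, so $(\mu_1,\mu')$ is seen from $q$. By (a) there is $(x,x')$ with $\sigma(q,\mu_1)\sigma'(\mu',x')=\sigma(q,x)$. If $q=p$, this is the claim. If $q=\mu_0$, it says
\[
\sigma'(w',x')=e\,\sigma'(\mu',x')=e\,\sigma(\mu_{i+1},x).
\]
The claim follows because $\sigma(p,w)e=\sigma(p,\mu_{i+1})$.

For (a), assume $x>w$. If $(w,w')$ is faithful, pass to the child towards $x$. If it is a break, then its checkpoint is strictly below $p$, because $(y,y')\in\mathcal C$. So (b) applies with $i=W-1$.

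\emph{The two kinds.} Suppose first that no break with checkpoint $y$ is seen from $y$. Then $(y,y')$ is not a break, since it would be seen from its own checkpoint. So it is faithful. A break that excluded a pair of children from $\mathcal C$ would also be seen via $(y,y')$, from a checkpoint $\le y$. Hence these pairs are in $\mathcal C$.

Now suppose that such a break exists. Then $y$ has offset $2N$. Let $p=\first(y)$ and $x=\start(y)$. By~\eqref{eq:check} and (b), some pair $(x,x')$ with $x'>y'$ is seen from $p$. Choose $x'$ as deep as possible. Since $\sigma(p,x)=\sigma(p,y)$, the profile $\sigma'(y',x')$ is neutral at $y$.

Suppose $(x,x')\notin\mathcal C$. Then some break is seen via $(x,x')$ from its checkpoint $z<x$. If $z\le p$, it is also seen from $z$ via $(y,y')$, which contradicts $(y,y')\in\mathcal C$. If $p<z<x$, it is seen from $p$ via $(y,y')$. Moreover $p\le\first(z)$, because the grade of $z$ is at most that of $p$. Now~\eqref{eq:check} and (b) give a deeper choice of $x'$, a contradiction.
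\end{proof}

A pair $(y,y')\in\mathcal C$ \emph{offers} a restart $(z,z')$ if $y<z$ belongs to the period that ends in $z$, and $y'\le z'$, and $\sigma'(y',z')=\sigma(y,z)$. It is \emph{free} if it offers no restart.

In the definition of a restart we may take $(\start(y),x')$ to be free. Indeed, choose $x'$ as deep as possible. If this pair offered a restart, then following that restart would give a deeper choice. Its profile is again neutral by~\eqref{eq:fwd}.

\subsubsection*{Step 2: Trails}

A trail records which copy of each ancestor a walk is using. Formally, a \emph{trail $T$ to $z$} assigns to each $x\le z$ a node $T(x)$ with $(x,T(x))\in\mathcal C$, and it maps the root to the root. If $x\le z$ has parent $y$, then $(y,T(y))$ must be faithful. Moreover, either $T(x)$ is the corresponding child of $T(y)$, or $x$ is a \emph{scar}. A scar $x$ has offset $0$ and comes with the following data:
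\begin{itemize}
\item a \emph{middle} $x^*$, which is a node of offset $N$ with $\start(x^*)=x$;
\item a \emph{stored trail} $T_x$ to $x^*$, which agrees with $T$ strictly above $x$ and has no scar at $x$.
\end{itemize}
We require that $T(x)>T_x(x^*)$, that $\sigma'(T_x(x^*),T(x))$ is neutral at $x$, and that $(x,T(x))$ is free. Stored trails are nested to finite depth. We write $T[y]$ for the restriction of $T$ to the ancestors of $y$.

For neighbours $p<y$ on a trail,
\begin{equation}\label{eq:exact}
\sigma'(T(p),T(y))=\sigma(p,y).
\end{equation}
To see this, use induction on the nesting depth. Each scar $x$ with $p<x\le y$ inserts into the product a factor $\sigma(x,x^*)\lambda$ with $\lambda$ neutral. The node $x$ has a neighbour $q$ with $p\le q<x$, and $\sigma(q,x)$ absorbs this factor.

We also use the following observation, which holds because a period contains only one node of offset $0$.
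\begin{quote}
$(\dagger)$ If $y$ has an offset, then a scar strictly between $\start(y)$ and $y$ has lower grade than $y$. So it has no neighbour in $t_y$.
\end{quote}

Now fix an environment for $t(\rho)$ and $t'(\rho)$, and put $W=W_j$. Vertices on a walk \emph{form a window} if the corresponding prefixes of the walk form a window in $t(\rho)$. A walk \emph{ends in $t_y$} if its last vertex is the entry or an exit of a node of $t_y$. If $\omega$ visits $\dn y$, then $\omega[y]$ is its longest prefix that ends in $t_y$.

Let $T$ be a trail to $z$, and let $\omega$ be a walk that ends in $t_z$. A node $y\le z$ is \emph{triggered} if there are neighbours $\midd(y)\le q_0<\dots<q_W=y$ such that:
\begin{enumerate}
\item[(T1)] $\dn{q_0},\dots,\dn{q_W}$ form a window on $\omega$;
\item[(T2)] $(y,T(y))$ offers a restart $(u,u')$ with $\sigma(y,u)=\sigma(q_0,q_1)$;
\item[(T3)] for no scar $x\le\midd(y)$ of $T$ does $\omega$ visit $\dn{(x^*)}$ after $\dn{q_0}$ and no later than $\dn{q_W}$.
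\end{enumerate}
This depends only on $T[y]$ and on $\omega$ up to $\dn y$. If $y$ is triggered, then $\start(y)$ is not a scar. Otherwise its free pair would offer $(u,u')$, by~\eqref{eq:exact}.

An \emph{exit window} of a scar $x$ consists of neighbours $x^*>q_0>\dots>q_W\ge x$ of $x$ such that all $\sigma(q_i,x^*)$ are equal and, for some $l$, the exits $\up{q_0}l,\dots,\up{q_W}l$ form a window on $\omega$.

We say that $T$ \emph{fits} $\omega$ if the following hold.
\begin{enumerate}
\item[(F1)] No $y<z$ is triggered.
\item[(F2)] For each scar $x$ of $T$, the walk $\omega$ visits $\dn{(x^*)}$, no exit window of $x$ is completed before the last vertex of $\omega$, and $T_x$ fits $\omega[x^*]$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
Let $T$ be a trail to $z$ that fits $\omega$. Let $y\le z$, and let $\tilde\omega$ be a walk that ends in $t_y$. Suppose that the common prefix of $\omega$ and $\tilde\omega$ contains $\dn y$ and the entries of the middles of all scars of $T[y]$. Suppose also that $\tilde\omega$ completes no exit window of such a scar before its last vertex. Then $T[y]$ fits $\tilde\omega$.
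\end{lemma}

\begin{proof}
Only the last condition of (F2) needs an argument. For a scar $x$ of $T[y]$, apply the lemma inductively to $T_x$, $\omega[x^*]$, and $\tilde\omega[x^*]$. The common prefix of these two walks is that of $\omega$ and $\tilde\omega$, cut where it leaves $t_{x^*}$.

A scar of $T_x$ above $x$ is a scar of $T[y]$. Its middle is entered both in $\omega[x^*]$ and in the common prefix of $\omega$ and $\tilde\omega$, and the hypothesis on exit windows applies to it. A scar of $T_x$ below $x$ has no neighbour in $t_{x^*}$, by $(\dagger)$. So on both walks, all visits to its neighbours precede $\dn{(x^*)}$ and lie in the common prefix.
\end{proof}

\begin{lemma}\label{lem:norestart}
If a trail $T$ to $z$ fits $\omega$, then $(z,T(z))$ is faithful.
\end{lemma}

\begin{proof}
Suppose it is a restart. By~\eqref{eq:exact}, it is offered at each of the $N$ nodes of its period with offsets $N,\dots,2N-1$.

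A scar can violate (T3) for these nodes only if $x\le\midd(z)\le x^*$. There is at most one such scar of each grade. The visits to their middles cut the $N$ nodes into at most $D+1$ intervals. One interval contains $R_j(W)$ nodes $q$ with the same value $\sigma(q,z)$. Their entries include a window $\dn{q_0},\dots,\dn{q_W}$. By~\eqref{eq:fwd}, $\sigma(q_0,q_1)=\sigma(q_0,z)=\sigma(q_W,z)$. So $q_W<z$ is triggered, contradicting (F1).
\end{proof}

We need one operation on trails. Let $y$ be triggered in $T$ with offered restart $(u,u')$. Let $(x,x')$ be a free pair to which this restart leads, so $x=\start(y)$. The \emph{jump at $y$} produces the trail to $x$ that agrees with $T$ strictly above $x$ and has a scar at $x$ with
\[
\text{node } x',\qquad\text{middle }\midd(y),\qquad\text{stored trail }T[\midd(y)].
\]
The neutrality requirement holds by~\eqref{eq:exact} and~\eqref{eq:fwd}. If $T[\midd(y)]$ fits a walk, then the new trail fits that walk too. Indeed, the walk ends in $t_{\midd(y)}$, so it has visited no exit that could belong to an exit window of $x$.

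\subsubsection*{Step 3: The stretch at level $j$}

We relate a walk $\omega$ for $t$ to a walk $\omega'$ for $t'$ if they have the same type and one of the following holds.
\begin{itemize}
\item They end in the same node of $\rho$.
\item For some trail $T$ to a node $z$ that fits $\omega$, they end in $\dn z$ and $\dn{T(z)}$, or in $\up zl$ and $\up{T(z)}l$.
\end{itemize}
The two roots are related. Pairs of the first kind are faithful. For the second kind there are four cases.

In the faithful cases, the successor vertices have values of equal classes, because pairs in $\mathcal C$ have equal types. So the extended walks again have equal types, by Lemma~\ref{lem:comp}.

\paragraph{Case 1: $\omega$ ends in $\dn z$, and $z$ is not triggered.} By Lemma~\ref{lem:norestart}, $(z,T(z))$ is faithful. So both walks can take the same steps. If a step enters a child, extend $T$ to that child. The resulting trail fits by Lemma~\ref{lem:stable}. Hence $(\omega,\omega')$ is faithful.

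\paragraph{Case 2: $\omega$ ends in $\dn z$, and $z$ is triggered.} Let $q_0,\dots,q_W=z$ and $(u,u')$ be as in (T1)--(T3), and let $f$ be the profile of the window. Let $\tilde\omega$ be the prefix of $\omega$ that ends in $\dn{q_1}$. By (F2) and (T3), it contains the entries of the middles of all scars of $T[\midd(z)]$. So this trail fits $\tilde\omega$, by Lemma~\ref{lem:stable}. Perform the jump at $z$. This gives a trail to $x=\start(z)$ that fits $\tilde\omega$.

We extend it to $q_1$, keeping $\tilde\omega$ fixed. If the last node of the current trail is triggered, we perform the jump there. Otherwise we append the child towards $q_1$, which is possible by Lemma~\ref{lem:norestart}. Both steps preserve fitness. Both move strictly down in $t'$, so the process ends with a trail $\tilde T$ to $q_1$.

The neighbours of $x$ on the way are not triggered, because $x$ is a scar. So all these jumps occur in periods of lower grade, which start strictly below $x$. They leave the scar at $x$ unchanged. With $\lambda=\sigma'(u',\tilde T(x))$, which is neutral, we obtain from~\eqref{eq:exact} and~\eqref{eq:fwd} that
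\[
\sigma'(T(z),\tilde T(q_1))=\sigma(z,u)\,\lambda\,\sigma(x,q_1)=\sigma(z,u)=\sigma(q_0,q_1).
\]
Hence $f\in P(\dn{T(z)},\dn{\tilde T(q_1)})$. By $(*)$, the walk $\omega'$ extends by a path of profile $f$ to a walk related to $\tilde\omega$. So $(\omega,\omega')$ is a break.

\paragraph{Case 3: $\omega$ ends in $\up zl$, and this completes no exit window of a scar.} Then $z$ is not a scar. Otherwise $\omega$ would have visited $\dn{(z^*)}$ and then an exit of each of the $N$ nodes with offsets $N-1,\dots,0$ on the way up. Among these, $R_j(W)$ agree in the index of the exit and in $\sigma(q,z^*)$. They would include an exit window, which contradicts (F2) or the assumption of this case.

If $z$ is the root, both walks end in the root of $\rho_l$. Otherwise $T(z)$ is the corresponding child in a faithful pair, and both walks take the same step. Restrict $T$ to the parent of $z$, and extend it to the sibling if the step enters one. The resulting trail fits by Lemma~\ref{lem:stable}. Hence $(\omega,\omega')$ is faithful.

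\paragraph{Case 4: $\omega$ ends in $\up zl$, and this completes an exit window of a scar $x$.} Let $q_0>\dots>q_W=z$ be the window and $f$ its profile. Let $\tilde\omega$ be the prefix of $\omega$ that ends in $\up{q_1}l$. It extends $\omega[x^*]$, which $T_x$ fits.

We apply Lemma~\ref{lem:stable} to show that $T_x[q_1]$ fits $\tilde\omega$. Its scars above $x$ are scars of $T$, so $\tilde\omega$ completes no exit window for them. Its scars below $x$ have no neighbours in $t_{q_1}$, by $(\dagger)$, so $\tilde\omega$ completes none for them either.

With $\lambda=\sigma'(T_x(x^*),T(x))$, which is neutral, we have
\[
\sigma'(T_x(q_1),T(z))=\sigma(q_1,x^*)\,\lambda\,\sigma(x,z)=\sigma(q_1,x^*)=\sigma(q_1,q_0).
\]
Hence $f\in P(\up{T(z)}l,\up{T_x(q_1)}l)$. By $(*)$, the walk $\omega'$ extends by a path of profile $f$ to a walk related to $\tilde\omega$. So $(\omega,\omega')$ is a break.

This proves that $t'(\rho)$ is a $W_j$-stretch of $t(\rho)$, and with it Theorem~\ref{thm:stretch}.\qed

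\subsection{Proof of Lemma~\ref{lem:lift}}

We use Theorem~\ref{thm:stretch} in the following form. Let $s$ and $s'$ be level-$j$ terms that agree down to an antichain of nodes, and fix an environment. Suppose that for each $z$ in the antichain:
\begin{itemize}
\item $s_z$ and $s'_z$ have the same class;
\item $z$ ends a window of width $W_j$ in $s$, with some profile $f$ and second node $\nu$;
\item in $s'$, a path of profile $f$ leads from $z$ to a subterm that has the class of $s_\nu$ and dominates $s_\nu$.
\end{itemize}
Then $s'$ dominates $s$ under this environment. Indeed, replacing those subterms by $s_\nu$ gives a stretch of $s$, and monotonicity does the rest.

Let $e$ be the profile of the upper window, and let $\alpha$ and $\gamma$ be its first and last inner node. Write $\val'$ for values in the graph of $t'$, and $\hat v$ for the copy of a node or vertex $v$ of $t_{\mu_1}$. By Lemma~\ref{lem:comp}, all nodes not strictly below $\mu_p$ keep their types, and copies have the types of their originals. For $h,i\ge1$ we have
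\begin{equation}\label{eq:loop}
\sigma'(\mu_h,\hat\mu_i)=e .
\end{equation}
Moreover, $\val'(\up{\mu_h}l)=\val(\up{\mu_h}l)$, because the environment of a node does not depend on its subterm.

\paragraph{Claim 1.} \emph{$\val(v)\sqsubseteq\val'(\hat v)$ for all entries and exits $v$ of nodes of $t_\alpha$.}

By monotonicity it suffices to treat $v=\up\alpha l$. Fix an environment. A path from $v$ that leaves $t_{\mu_1}$ passes exits of $\ell_j+1$ of the nodes $\mu_i$. So it completes a window $\up{q_0}{l'},\dots,\up{q_{W_j}}{l'}$, with some profile $f$. Cut each path at its first such window. Down to the cuts, the two terms agree. By~\eqref{eq:loop}, a path of profile $f$ leads from $\up{\hat q_{W_j}}{l'}$ to $\up{q_1}{l'}$, whose value is unchanged. The claim follows.

\paragraph{Claim 2.} \emph{Let $\hat s$ arise from $\val(\dn\gamma)$ by replacing each occurrence of the vertex $\dn{\mu_p}$, with its subterm, by $\val'(\dn{\hat\mu_p})$. Then $\val(\dn\gamma)\sqsubseteq\hat s\sqsubseteq\val'(\dn\gamma)$.}

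The first inequality follows from Claim~1. For the second, fix an environment. Each path from $\dn\gamma$ to $\dn{\mu_p}$ completes a window $\dn{q_0},\dots,\dn{q_{W_j}}$ of entries of nodes $\mu_i$, with some profile $f$. Cut each path at its first such window. Down to the cuts, $\hat s$ and $\val'(\dn\gamma)$ agree. By~\eqref{eq:loop}, a path of profile $f$ leads from $\dn{q_{W_j}}$ to $\dn{\hat q_1}$. By Claim~1, the value of the latter dominates the subterm of $\hat s$ at $\dn{q_1}$. The claim follows.

\medskip
Now let the given window of $t(\rho)$ have profile $f$ and belong to the inner nodes $q_0,\dots,q_h$.

Suppose it consists of entries. Follow $\omega$ in $t'(\rho)$ up to $\dn{q_h}$. By Claim~2 and monotonicity, all subterms that hang off this path dominate the original ones. By~\eqref{eq:loop}, a path of profile $f$ leads on to $\dn{\hat q_1}$. By Claim~1, the value there dominates $\val(\dn{q_1})$. Lowering all these subterms to the originals gives the required pumping.

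Suppose it consists of exits. By Claim~2, $t'(\rho)$ dominates the term obtained from $t(\rho)$ by putting $\val'(\dn{\hat\mu_p})$ at every occurrence of $\dn{\mu_p}$. By Claim~1, we can lower all of them to $\val(\dn{\mu_p})$, except the one on $\omega$. In that one, follow the copy of $\omega$ up to $\up{\hat q_h}l$. By Claim~1, the subterms that hang off this path can be lowered to the originals. By~\eqref{eq:loop}, a path of profile $f$ leads on to $\val(\up{q_1}l)$. This is the required pumping.\qed

\subsection{Proof of Lemma~\ref{lem:ladder}}

In the resolution, always descend to a child with the most marked letters. This branch has more than $(\kappa+1)(H+2)$ side yields with a marked letter. At most $\kappa$ of its side yields contain a switch letter. They cut the branch into at most $\kappa+1$ parts, and one of the parts contains a ladder with $H$ nodes.

For the second statement, note the following property, which holds by induction on the level. Take nodes on the branch of a ladder, between its first and last node. If any two consecutive ones enclose two nodes of the ladder, then they form a ladder too.

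A ladder in $t^j$ lies on a walk $\omega$ in the graph of $t^{j+1}$. Let the \emph{weight} of a node $z$ of $t^{j+1}$ be the number of ladder nodes that end in the subterm at $z$. The walk visits at most two vertices of each node, and a node has at most $k+1$ children. Always descend to a heaviest child. In each step to a child of positive weight, the weight drops by a factor of at most $k+3$. So it drops strictly, and stays positive, at least $6H+29$ times.

At a drop from $z$ to its child $y$, a ladder node lies on $\omega$ either from $\dn z$ up to just before $\dn y$, or after the exit of $y$ while $\omega$ is still in the subterm at $z$. One of the two cases occurs at least $3H+15$ times. Take the node $y$ of every third such drop, and discard the first and the last. The entries of these nodes in the first case, or their exits in the second, form a ladder in $t^j$ by the property above.\qed

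\subsection{Proof of Theorem~\ref{thm:threshold}, part 2}\label{app:sketch}

The idea of keeping only the nodes that matter for the output goes back to Inaba and Maneth~\cite{IM}. All terms are considered under the environment $\emp$.

Let $Z$ be a set of nodes of $t$ that is closed under least common ancestors. Consider the root of $t$ and the children of the nodes in $Z$. For each such node $x$, record its type. If $t_x$ meets $Z$, also record $\sigma(x,y)$ and the type of $y$, where $y$ is the topmost node of $Z$ in $t_x$. The \emph{sketch} of $(t,Z)$ consists of the tree $Z$, its symbols, and these records.

At level $0$, a sketch \emph{certifies} $v$ if its leaves spell $v$, its inner nodes are concatenations with two children in the tree $Z$, and all recorded paths are open. A term $t$ has such a sketch if and only if $v\preceq w$ for some $w\in L(t)$.

\paragraph{Transfer.} Let $(t,Z)$ and $(\tilde t,\tilde Z)$ have level $j+1$ and the same sketch. Let $Y$ be a set of nodes of $t(\emp)$, closed under least common ancestors, that all end in entries of nodes of $Z$. Then $\tilde t(\emp)$ has a set $\tilde Y$ with the same sketch as $Y$, whose nodes end in entries of nodes of $\tilde Z$.

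We construct $\tilde Y$ from the top down. A path from the root, or from a child of a node in $Y$, to the next node of $Y$ splits into single edges at nodes of $Z$ and pieces of the forms
\[
\dn x\to\dn y,\qquad\up yl\to\up x{l'},\qquad\dn x\to\up xl,
\]
with $x$ and $y$ as in the sketch. The profiles of such pieces are recorded. By $(*)$, each piece can be replaced by one in the graph of $\tilde t$ with the same profile.

\paragraph{Shrinking.} Every sketch of $(t,Z)$ is also the sketch of a term of size $(|Z|+1)\exp_{r+1}(\poly(n))$. If $t$ is an approximant, this term can be chosen to be one.

On a recorded path from $x$ to $y$, cut out the part between any two nodes that have the same profile from $x$ and the same origin. In a subterm that does not meet $Z$, cut out the part between any two nested nodes that have the same type and origin. Origins are needed only at level $r$. By Lemma~\ref{lem:comp}, the sketch does not change. Afterwards all these paths and subterms have height at most $\exp_r(\poly(n))$.

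\paragraph{The algorithm.} Guess terms $s^0,\dots,s^r$ of levels $0,\dots,r$ and of size $|v|\exp_{r+1}(\poly(n))$, where $s^r$ is an approximant. Guess sets $Z_j$ in $s^j$ and sets $Y_j$ in $s^{j+1}(\emp)$. Check the following.
\begin{itemize}
\item The sketch of $(s^0,Z_0)$ certifies $v$.
\item For $j<r$, the pairs $(s^j,Z_j)$ and $(s^{j+1}(\emp),Y_j)$ have the same sketch, and all nodes of $Y_j$ end in entries of nodes of $Z_{j+1}$.
\end{itemize}
If the checks succeed, then $r$ applications of transfer show that $s^r(\emp)\cdots(\emp)$ has a sketch that certifies $v$.

Conversely, suppose $v\preceq w\in L(t^0)$, where $t^r$ is an approximant and $t^j=t^{j+1}(\emp)$. Take $Z_0$ in $t^0$ with a sketch that certifies $v$. Let $Z_{j+1}$ consist of the nodes in which the nodes of $Z_j$ end, together with their least common ancestors. Every node in these sets carries a letter or has at least two children. So it carries neither $\iota$ nor $\emptyset$, and it ends in an entry. We have $|Z_j|\le2^{j+1}|v|$. Shrink each $t^j$ to $s^j$. Transfer provides the sets $Y_j$.

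The term $s^{j+1}(\emp)$ is at most exponentially larger than $s^{j+1}$. Classes, types, and profiles are computed by the rules of Lemma~\ref{lem:comp}, using tables of size $\exp_{r+1}(\poly(n))$. Hence the algorithm runs in nondeterministic time, and so in space, $\exp_{2m}(\poly(n))$.\qed

\end{document}
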